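\documentclass[a4paper,12pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\pd#1{\partial_{#1}}
\def\R{\mathbf R}
\def\C{\mathbf C}
\def\F{\mathcal F}
\def\ad{\operatorname{ad}}

\title{A short proof of the rank theorem for multivariate normal
probabilities of polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koyama attached a system of linear partial differential equations to the
normal probability of a convex polyhedron in general position.
He proved that the system is holonomic and that its rank is the number of
nonempty faces, and he found its Pfaffian equation.
We give a short proof of these results.
The equations follow from Gaussian integration by parts and a compactness
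argument, holonomicity from a count of monomials, and the rank from a
triangular family of solutions.
No inclusion--exclusion identity, hyperfunction or Gr\"obner basis is used,
and no integration module has to be computed.
\\\noindent
MSC classes: 16S32, 62H10
\end{abstract}

\section{Introduction}
Let $\gamma$ be the standard normal distribution on $\R^d$.
For a real $d\times n$ matrix $a$ with columns $a_1,\dots,a_n$ and a vector
$b\in\R^n$, put $f_j(a,b,x)=a_j\cdot x+b_j$ and
\[
\varphi(a,b)=\int_{\R^d}\prod_{j=1}^n H\bigl(f_j(a,b,x)\bigr)\,d\gamma(x),
\]
where $H$ is the indicator function of $[0,\infty)$.
After an affine change of variables, the probability of any convex polyhedron
under a nondegenerate normal distribution is a value of such a function.
The holonomic gradient method \cite{hgm} computes these values by solving a
Pfaffian equation numerically, so one wants that equation in explicit form.

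For orthants, differential recurrences go back to Schl\"afli \cite{schlafli}
and Plackett \cite{plackett}, and the analytic structure of the Schl\"afli
function was studied by Aomoto \cite{aomoto}.
Koyama and Takemura \cite{kt} obtained a holonomic system of rank $2^d$ for
the orthant probability.
Koyama \cite{koyama} then treated every polyhedron $P$ in general position.
He defined a module $M$ over the Weyl algebra and proved that $M$ is
holonomic, that its rank is the number of nonempty faces of $P$, that it has
an explicit Pfaffian equation, and that $\varphi$ gives a real analytic
solution near the parameters of $P$.

The proof in \cite{koyama} starts from Edelsbrunner's inclusion--exclusion
identity \cite{edelsbrunner} and shows, by a long polyhedral argument, that
the identity survives a perturbation of $P$.
Each term is written as a sum of complex integrals.
A holonomic system is found for the integrand, regarded as a hyperfunction,
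and a Gr\"obner basis argument identifies its integration module with $M$.
The sequel \cite{koyama2} builds on these results and also proceeds by
inclusion--exclusion.

We prove the same theorem (Theorems \ref{th:hol} and \ref{th:main}) without
these steps, by means of three observations.
First, if $\varphi$ is regarded as a distribution in $(a,b)$, then all but one
family of the equations hold everywhere, whatever the shape of the polyhedron.
The remaining family only requires that an empty intersection of facets stay
empty under perturbation.
Second, the operators defining $M$ are the images of coordinates and partial
derivatives under one automorphism of the Weyl algebra.
This makes holonomicity a matter of counting monomials.
Third, the derivatives of the probabilities of the cones attached to the faces
form a triangular matrix whose diagonal entries are normal densities.
This gives the rank.

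Several ingredients have earlier sources.
The identities \eqref{eq:stein} are forms of Stein's identity \cite{stein} and
of the heat equation of Plackett and Price \cite{plackett,price}; see
\cite{voigtlaender} for a version for tempered distributions.
For nondegenerate covariance and in other coordinates, \cite[Section 2]{kt}
transports the equations of an integrand by a homomorphism of Weyl algebras,
and our automorphism is close to this in spirit.
Counting monomials is Bernstein's method \cite{bernstein}, and modules with
one generator for each face of a polytope are studied by Tveiten
\cite{tveiten}.
From \cite{koyama} we keep the averaging argument in Lemma \ref{lem:faces},
the use of compactness after homogenization, the use of cone probabilities as
test solutions, and the linear algebra that leads to \eqref{pf3}.
All of these steps are proved below, and no result of \cite{koyama} is assumed.

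Section \ref{sec:pre} recalls the standard facts that we use.
Section \ref{sec:eq} derives the differential equations,
Section \ref{sec:hol} defines $M$ and shows that it is holonomic, and
Section \ref{sec:rank} determines the Pfaffian equation and the rank.

\section{Weyl algebras and Pfaffian equations}\label{sec:pre}
Let $D=\C\langle z_s,\pd{z_s}:1\le s\le m\rangle$ be the Weyl algebra, and let
$D_{\le k}$ be the span of the products of at most $k$ of its $2m$ generators.
A finitely generated left $D$-module $M$ is \emph{holonomic} if its
characteristic variety has dimension at most $m$.
Its \emph{rank} is the dimension of $\C(z)\otimes_{\C[z]}M$ over $\C(z)$.
A \emph{solution} of $M$ on an open set $U\subset\R^m$ is a $D$-linear map
from $M$ to the space of distributions on $U$.
If $g$ is a column vector whose entries form a basis of
$\C(z)\otimes_{\C[z]}M$, then $\pd{z_s}g=C_sg$ for certain rational matrices
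$C_s$. This is the \emph{Pfaffian equation} in that basis.
Since the $\pd{z_s}$ commute, we have
\begin{equation}\label{eq:int}
\frac{\partial C_t}{\partial z_s}+C_tC_s
=\frac{\partial C_s}{\partial z_t}+C_sC_t .
\end{equation}

We use two textbook results.
\begin{description}
\item[Bernstein's criterion] \cite[Section 3.2.2]{htt}.
If $g_1,\dots,g_r$ generate $M$ and
$\dim_\C\sum_iD_{\le k}\,g_i=O(k^m)$, then $M$ is holonomic.
\item[Frobenius' theorem.]
If the $C_s$ are holomorphic on a domain $W\subset\C^m$ and satisfy
\eqref{eq:int}, then near each point of $W$ there is an invertible holomorphic
matrix $\Phi$ with $\partial\Phi/\partial z_s=C_s\Phi$ for all $s$, and $\Phi$
continues analytically along every path in $W$.
\end{description}

Finally, let $Q\in D$ be a polynomial in some mutually commuting generators.
For any generator $y$, the commutator $[Q,y]$ is a polynomial in those same
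commuting generators, so $[Q,[Q,y]]=0$.
Hence the derivation $\ad Q$ is locally nilpotent, and $e^{\ad Q}$ is an
automorphism of $D$. On generators,
\begin{equation}\label{eq:exp}
e^{\pm\ad Q}(y)=y\pm[Q,y].
\end{equation}

\section{Differential equations for the probability content}\label{sec:eq}
From now on $D$ is the Weyl algebra in the $m=dn+n$ variables $a_{ij},b_j$.
We write $[n]=\{1,\dots,n\}$, $\pd j=\pd{b_j}$, and
$\partial^J=\prod_{j\in J}\pd j$ for $J\subset[n]$.
We also put $\alpha_{jk}=a_j\cdot a_k$ and $\alpha_J=(\alpha_{jk})_{j,k\in J}$,
with $\det\alpha_\emptyset=1$.

Fix a polyhedron $P\subset\R^d$ with $n$ facets, and let
$\tilde f_j(x)=\tilde a_j\cdot x+\tilde b_j\ge0$ $(j\in[n])$ be its bounding
half-spaces. In particular, $\tilde a_j\ne0$. Put
\[
F_J=\{x\in P:\tilde f_j(x)=0\ (j\in J)\},\qquad
\F=\{J\subset[n]:F_J\ne\emptyset\}.
\]
Then $\F$ is an abstract simplicial complex, that is, it is closed under
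taking subsets.
The nonempty faces of $P$, including $P$ itself, are the sets $F_J$ with
$J\in\F$ \cite[Section 8.3]{schrijver}.
On $\R^{d+1}$ define the linear forms $\ell_0(x_0,x)=x_0$ and
$\ell_j(x_0,x)=\tilde a_j\cdot x+\tilde b_jx_0$.
For $J\subset\{0,\dots,n\}$, let $\hat F_J$ be the cone on which
$\ell_0,\dots,\ell_n$ are nonnegative and $\ell_j=0$ for $j\in J$.
We assume throughout that $P$ is \emph{in general position} in the sense of
\cite{koyama}: each $\hat F_J$ either equals $\{0\}$ or has dimension
$d+1-|J|$.

\begin{lemma}\label{lem:faces}
If $J\subset[n]$ and $\hat F_J\ne\{0\}$, then $J\in\F$.
If $J\in\F$, then $\det\alpha_J(\tilde a)\ne0$.
The number of nonempty faces of $P$ is $|\F|$.
\end{lemma}
\begin{proof}
Let $J\subset[n]$ and $\hat F_J\neq\{0\}$. Note that this holds for every
$J\in\F$.
For $k\in\{0,\dots,n\}\setminus J$, comparison of dimensions gives
$\hat F_{J\cup\{k\}}\ne\hat F_J$, so $\ell_k$ is positive somewhere on
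$\hat F_J$.
Adding such points and rescaling, we get a point $(1,x)\in\hat F_J$ at which
$\ell_k>0$ for all $k\notin J$.
Then $x\in F_J$, so $J\in\F$.
Moreover, $J$ is exactly the set of $j$ such that $\tilde f_j$ vanishes on
$F_J$. Thus distinct members of $\F$ give distinct faces.

Near $(1,x)$, the cone $\hat F_J$ coincides with the subspace
$\{\ell_j=0\ (j\in J)\}$.
This subspace therefore has codimension $|J|$, and the $\ell_j$ $(j\in J)$ are
linearly independent.
Since $\tilde b_j=-\tilde a_j\cdot x$ for $j\in J$, so are the $\tilde a_j$
$(j\in J)$.
\end{proof}

For $1\le i\le d$ and $j\in[n]$, define
\[
A_{ij}=\pd{a_{ij}}-\sum_{k=1}^na_{ik}\pd k\pd j,\qquad
B_j=b_j+\sum_{k=1}^n\alpha_{jk}\pd k .
\]
For $S\subset[n]$, put
\[
u_S(a,b)=\int_{\R^d}\prod_{j\in S}H\bigl(f_j(a,b,x)\bigr)\,d\gamma(x),
\]
so that $u_{[n]}=\varphi$.
These functions are bounded and measurable, and we differentiate them as
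distributions on $\R^m$.

\begin{lemma}\label{lem:eq}
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item For all $S$, $i$ and $j$, we have $A_{ij}u_S=0$ and $B_j\pd ju_S=0$ on
$\R^m$.
\item If $J\subset[n]$ and $J\notin\F$, then $\partial^J\varphi=0$ near
$(\tilde a,\tilde b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G(y)$ be a smooth function on $\R^n$ that is bounded together with each
of its derivatives.
Put $f=(f_1,\dots,f_n)$ and $E[G](a,b)=\int G(f)\,d\gamma$.
Then $\pd jE[G]=E[\pd{y_j}G]$, and integration by parts gives
\[
\int x_i\,G(f)\,d\gamma=\int\pd{x_i}\bigl(G(f)\bigr)\,d\gamma
=\sum_ka_{ik}\pd kE[G].
\]
Now $\pd{a_{ij}}E[G]=\int x_i(\pd{y_j}G)(f)\,d\gamma$ and
$f_j=b_j+\sum_ia_{ij}x_i$. Therefore
\begin{equation}\label{eq:stein}
A_{ij}E[G]=0,\qquad B_jE[G]=E[y_jG].
\end{equation}

(i) Choose a smooth function $h:\R\to[0,1]$ that equals $0$ on $(-\infty,-1]$
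and $1$ on $[0,\infty)$, and put
$G_\varepsilon(y)=\prod_{j\in S}h(y_j/\varepsilon)$.
As $\varepsilon\downarrow0$, we have
$G_\varepsilon\to\prod_{j\in S}H(y_j)$ and $y_j\pd{y_j}G_\varepsilon\to0$ at
every point, with the uniform bounds $1$ and $\sup_t|th'(t)|$.
By dominated convergence,
\[
E[G_\varepsilon]\to u_S,\qquad
B_j\pd jE[G_\varepsilon]=E[y_j\pd{y_j}G_\varepsilon]\to0
\]
as distributions. Together with $A_{ij}E[G_\varepsilon]=0$, this proves (i).

(ii) Take $S=[n]$. The integrand of
$\partial^JE[G_\varepsilon]=E[\partial_y^JG_\varepsilon]$ vanishes unless
\begin{equation}\label{eq:supp}
f_k(a,b,x)\ge-\varepsilon\quad(k\in[n]),\qquad f_j(a,b,x)\le0\quad(j\in J).
\end{equation}
Suppose that \eqref{eq:supp} holds along a sequence $(a,b,\varepsilon,x)$ with
$(a,b,\varepsilon)\to(\tilde a,\tilde b,0)$.
Divide the inequalities by $|(1,x)|\geq1$.
Then any limit point of the unit vectors $(1,x)/|(1,x)|$ is a nonzero element
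of $\hat F_J$, contrary to Lemma \ref{lem:faces}.
Hence $\partial^JE[G_\varepsilon]=0$ on a fixed neighborhood of
$(\tilde a,\tilde b)$ for all small $\varepsilon$.
Let $\varepsilon\downarrow0$.
\end{proof}

\section{The holonomic module}\label{sec:hol}
The module $M$ of \cite{koyama} is the left $D$-module with generators $g^J$
$(J\in\F)$ and relations
\begin{equation}\label{eq:M}
A_{ij}g^J=0\ \ (\text{all }i,j),\qquad
\pd jg^J=g^{J\cup\{j\}}\ \ (j\notin J),\qquad
B_jg^J=0\ \ (j\in J).
\end{equation}
Here and below, $g^K=0$ for $K\notin\F$.

Put $Q=\frac12\sum_{j,k}\alpha_{jk}\pd j\pd k$ and $\sigma=e^{\ad Q}$.
By \eqref{eq:exp},
\[
\sigma(a_{ij})=a_{ij},\qquad \sigma(\pd{a_{ij}})=A_{ij},\qquad
\sigma(b_j)=B_j,\qquad \sigma(\pd j)=\pd j .
\]
Thus $a_{ij},A_{ij},B_j,\pd j$ obey the same commutation relations as the
usual generators of $D$.

\begin{lemma}\label{lem:sol}
The assignment $g^J\mapsto\partial^J\varphi$ is a solution of $M$ near
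$(\tilde a,\tilde b)$.
For each $S\in\F$, the assignment $g^J\mapsto\partial^Ju_S$ is a solution of
$M$ on $\R^m$.
\end{lemma}
\begin{proof}
Let $u$ be one of these functions.
By Lemma \ref{lem:eq}(i) and the commutation relations,
$A_{ij}\partial^Ju=\partial^JA_{ij}u=0$, and
$B_j\partial^Ju=\partial^{J\setminus\{j\}}B_j\pd ju=0$ for $j\in J$.
It remains to see that $\partial^Ku=0$ for $K\notin\F$.
For $\varphi$, this is Lemma \ref{lem:eq}(ii).
For $u_S$, it holds because $K\not\subset S$ and $u_S$ does not depend on
$b_k$ for $k\notin S$.
\end{proof}

\begin{theorem}\label{th:hol}
The module $M$ is holonomic.
\end{theorem}
\begin{proof}
Put $\Gamma_k=\sum_J\sigma(D_{\le k})g^J$ and $\Gamma_{-1}=0$.
Fix $J\in\F$, and divide the images of the generators of $D$ under $\sigma$
into two lists of $m$ elements each:
\[
\begin{array}{llll}
\text{(I)} & a_{ij}, & \pd j\ \ (j\in J), & B_j\ \ (j\notin J);\\[2pt]
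\text{(II)} & A_{ij}, & B_j\ \ (j\in J), & \pd j\ \ (j\notin J).
\end{array}
\]
All commutators among these elements are scalars, so a product $w$ of $k$ of
them can be reordered freely modulo shorter products.
If $w$ has a factor from (II), move that factor to the right end.
By \eqref{eq:M}, it sends $g^J$ to zero or to another generator, so
$wg^J\in\Gamma_{k-1}$.
Hence $\Gamma_k/\Gamma_{k-1}$ is spanned by the elements $wg^J$, where
$J\in\F$ and $w$ is a monomial of degree $k$ in the list (I) for $J$.
It follows that
\[
\dim\Gamma_k\le|\F|\binom{k+m}{m}.
\]
By \eqref{eq:exp}, $\sigma^{-1}$ maps each generator into $D_{\le3}$.
So $D_{\le k}\subset\sigma(D_{\le3k})$ and
$\sum_JD_{\le k}\,g^J\subset\Gamma_{3k}$, and Bernstein's criterion applies.
\end{proof}

In \cite{koyama}, holonomicity is deduced from a description of $M$ as an
integration module.
We shall not need that description, but a second automorphism recovers it.
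Let $D'$ be the Weyl algebra in $a,b,x$, and put
$X_i=x_i+\pd{x_i}-\sum_ka_{ik}\pd k$.
Let $M_q$ be the $D'$-module with generators $g^J$ $(J\in\F)$ and relations
\begin{gather*}
X_ig^J=0,\qquad(\pd{a_{ij}}-x_i\pd j)g^J=0\qquad(\text{all }i,j),\\
\pd jg^J=g^{J\cup\{j\}}\ \ (j\notin J),\qquad f_jg^J=0\ \ (j\in J).
\end{gather*}

\begin{proposition}\label{prop:int}
The $D$-modules $M$ and $M_q/\sum_i\pd{x_i}M_q$ are isomorphic.
\end{proposition}
\begin{proof}
Let $M_0$ be the $D'$-module defined by \eqref{eq:M} and $x_ig^J=0$.
Then $M_0=M\otimes_\C\C[\pd{x_1},\dots,\pd{x_d}]$, so
$M_0/\sum_i\pd{x_i}M_0=M$.
Put $R=\frac12\sum_i\pd{x_i}^2-\sum_{i,k}a_{ik}\pd{x_i}\pd k$ and
$\tau=e^{\ad R}$.
By \eqref{eq:exp}, $\tau$ fixes $a_{ij}$, $\pd j$ and $\pd{x_i}$, while
$\tau(x_i)=X_i$ and
\begin{align*}
\tau(A_{ij})&=A_{ij}+\pd{x_i}\pd j=(\pd{a_{ij}}-x_i\pd j)+\pd jX_i,\\
\tau(B_j)&=B_j-\textstyle\sum_ia_{ij}\pd{x_i}=f_j-\sum_ia_{ij}X_i .
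\end{align*}
So $\tau$, applied to coefficients, carries the submodule of relations of
$M_0$ onto that of $M_q$.
Since it fixes each $\pd{x_i}$, it induces a bijection
$M\to M_q/\sum_i\pd{x_i}M_q$.
This bijection is $D$-linear, because $\tau(y)-y\in\sum_i\pd{x_i}D'$ for every
generator $y$ of $D$.
\end{proof}

\section{The Pfaffian equation and the rank}\label{sec:rank}
Put $\Delta(a)=\prod_{J\in\F}\det\alpha_J(a)$.
By Lemma \ref{lem:faces}, $\Delta(\tilde a)\ne0$.
For $J\in\F$, we write $\alpha_J^{-1}=(\alpha_J^{jk})_{j,k\in J}$.

\begin{lemma}\label{lem:indep}
The elements $g^J$ $(J\in\F)$ are linearly independent in
$\C(a,b)\otimes_{\C[a,b]}M$.
\end{lemma}
\begin{proof}
Suppose not. After multiplying by a nonzero polynomial, we have a relation
$\sum_Jc_Jg^J=0$ in $M$ with polynomials $c_J$ that are not all zero.
Let $S$ be minimal under inclusion among the sets with $c_S\ne0$, and apply
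the solution $g^J\mapsto\partial^Ju_S$ of Lemma \ref{lem:sol}.
Since $\partial^Ju_S=0$ for $J\not\subset S$, we get $c_S\,\partial^Su_S=0$.

On the nonempty open set $\{\Delta\ne0\}\subset\R^m$, the function $u_S$ is
the distribution function, evaluated at $(b_j)_{j\in S}$, of the normal vector
$(-a_j\cdot x)_{j\in S}$.
The covariance matrix $\alpha_S$ of this vector is nonsingular, so
$\partial^Su_S$ is its density, which is positive.
(For $S=\emptyset$ it is the constant $1$.)
Hence $c_S=0$, a contradiction.
\end{proof}

\begin{theorem}\label{th:main}
Let $P$ be a polyhedron in general position.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item The rank of the holonomic module $M$ is $|\F|$, the number of nonempty
faces of $P$.
The $g^J$ $(J\in\F)$ form a basis of $\C(a,b)\otimes_{\C[a,b]}M$, and the
Pfaffian equation in this basis is
\begin{align}
\pd{a_{ij}}g^J&=\sum_{k=1}^na_{ik}\pd k\pd jg^J
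&&(\text{all }i,j),\label{pf1}\\
\pd jg^J&=g^{J\cup\{j\}}&&(j\notin J),\label{pf2}\\
\pd jg^J&=-\sum_{k\in J}\alpha_J^{jk}
\Bigl(b_kg^J+\sum_{l\notin J}\alpha_{kl}\,g^{J\cup\{l\}}\Bigr)
&&(j\in J),\label{pf3}
\end{align}
where \eqref{pf2} and \eqref{pf3} are used to eliminate the derivatives on the
right of \eqref{pf1}. Its coefficients lie in $\C[a,b,\Delta^{-1}]$.
\item Near $(\tilde a,\tilde b)$, the function $\varphi$ is real analytic, and
$(\partial^J\varphi)_{J\in\F}$ satisfies \eqref{eq:M} and
\eqref{pf1}--\eqref{pf3}.
Moreover, $\varphi$ continues analytically along every path from
$(\tilde a,\tilde b)$ in $\{\Delta\ne0\}\subset\C^m$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Equations \eqref{pf1} and \eqref{pf2} are among the relations
\eqref{eq:M}.
For $k\in J$, the relation $B_kg^J=0$ reads
\[
\sum_{j\in J}\alpha_{kj}\,\pd jg^J
=-b_kg^J-\sum_{l\notin J}\alpha_{kl}\,g^{J\cup\{l\}} .
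\]
Inverting $\alpha_J$ gives \eqref{pf3} in $M[\Delta^{-1}]$.
Hence the span of the $g^J$ over $\C[a,b,\Delta^{-1}]$ is stable under every
$\pd j$.
By \eqref{pf1} it is then stable under every $\pd{a_{ij}}$, so it is all of
$M[\Delta^{-1}]$.
By Lemma \ref{lem:indep} the $g^J$ form a basis, and by Lemma \ref{lem:faces}
their number is the number of nonempty faces.

(ii) Let $U$ be a small ball about $(\tilde a,\tilde b)$, on which $\Delta$
and the columns $a_j$ do not vanish.
By Lemma \ref{lem:sol}, the vector of distributions
$v=(\partial^J\varphi)_{J\in\F}$ satisfies \eqref{eq:M} on $U$, and hence it
satisfies the Pfaffian equation.
Let $\Phi$ be the matrix given by Frobenius' theorem at $(\tilde a,\tilde b)$,
and shrink $U$ so that $\Phi$ is defined on it.
All first derivatives of $\Phi^{-1}v$ vanish, so $v=\Phi c$ for a constant
vector $c$.
Thus $\varphi$ agrees almost everywhere on $U$ with the entry of $\Phi c$
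indexed by $\emptyset$.
It agrees everywhere, since the hyperplanes $\{x:f_j(a,b,x)=0\}$ are
$\gamma$-null and so $\varphi$ is continuous on $U$ by dominated convergence.
The analyticity and the continuation of $\varphi$ now follow from those of
$\Phi$.
\end{proof}

\begin{remark}
The polyhedron entered Theorem \ref{th:hol} and the rank computation only
through the facts that $\F$ is an abstract simplicial complex and that
$\Delta$ is not the zero polynomial.
Hence \eqref{eq:M} defines a holonomic module of rank $|\F|$ for every
abstract simplicial complex $\F$ on $[n]$ whose members have at most $d$
elements, whether or not it comes from a polyhedron.
\end{remark}

\end{document}
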